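\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
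\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mfsu}{\mathfrak{su}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}

\begin{document}

\title[Isotropy actions and groups of automorphisms]{The equivariant cohomology of isotropy actions on spaces defined by groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $K$-action on $G/K$ is equivariantly formal, where $K$ is the fixed point group of an arbitrary group $\Gamma$ of automorphisms of a compact connected Lie group $G$. For abelian $\Gamma$ there are exactly seven types of obstruction, all in type $E$, and the space $G/K$ is always formal.
\end{abstract}
\maketitle

\section{Introduction}

Let a group $\Gamma$ act by automorphisms on a compact connected Lie group $G$, and let $K$ be an open subgroup of the fixed point group $G^\Gamma$. We call $(G,K)$ a \emph{$\Gamma$-pair}. For $\Gamma=\ZZ_2$ the quotient $G/K$ is a symmetric space, and Goertsches \cite{Go} proved that its isotropy action is equivariantly formal if $K$ is connected. This was extended, again for connected $K$, to cyclic groups by Goertsches and Noshari \cite{GN}, to $\ZZ_2\times\ZZ_2$ by Noshari and by Amann and Kollross \cite{AK}, and to $\ZZ_2\times\ZZ_k$ by Noshari \cite{No}.\footnote{In another direction, isotropy actions of rank one and of corank one are treated in \cite{Ca,CH,Fok}.} Amann and Kollross ask in the introduction of \cite{AK} whether the same holds for all abelian, or even for all, groups of automorphisms, and whether $G/K$ is at least formal in the sense of Sullivan. Equivariant formality for finitely generated abelian $\Gamma$ is stated as a conjecture in \cite{No}. We show that the conjecture is false, and we find the exact range in which it is true.

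\begin{thmA}
Let $\Gamma$ be an abelian group.
\begin{enumerate}
\item The $K$-action on $G/K$ is equivariantly formal for all $\Gamma$-pairs $(G,K)$ if and only if $\Gamma$ has no quotient isomorphic to $\ZZ_2^3$ or $\ZZ_3^3$. In particular, this holds for any two commuting automorphisms.
\item The space $G/K$ is formal for every $\Gamma$-pair $(G,K)$.
\end{enumerate}
\end{thmA}

No nonabelian finite group has the property in (1), see Example \ref{ex:nonab}. Formality in (2) was known in the cases listed above; for cyclic groups it goes back to \cite{KT,St}.

Theorem A comes from a classification which decides the question for each single pair and needs no assumption on $\Gamma$ or on the components of $K$. Let $\mfs\subset\mfk$ be a maximal abelian subalgebra, and let $\mfm$ be the semisimple part of its centralizer in $\mfg$. We call the pair \emph{reflective} if the reflection of $\mfs$ in the kernel of each nonzero restricted root of $\mfg$ is induced by an element of $G$. This can be read off from the Dynkin diagram (Lemma \ref{lem:opposition}). The \emph{factors} of the pair, defined in Section \ref{sec:pairs}, correspond to the $\Gamma$-orbits of simple ideals of $\mfg$.

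\begin{thmB}
Let $\Gamma$ be any group and $(G,K)$ a $\Gamma$-pair. The $K$-action on $G/K$ is equivariantly formal if and only if the pair is reflective and no factor has a triple $(\mfg,\mfm,\rk\mfk)$ listed in Table \ref{tab:exc}.

If $\Gamma$ is abelian, then the pair is always reflective, and the rows of the table that occur for abelian groups are exactly the first seven.
\end{thmB}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccc|c|c}
$\mfg$&$\mfm$&$\rk\mfk$&type of $N_G(\mfs)/Z_G(\mfs)$&abelian example $(\Gamma,\mfk)$\\ \hline
$E_6$&$D_4$&$2$&$A_2$&$(\ZZ_2^3,\mfsu(3))$\\
$E_6$&$A_3$&$2$&$B_2$&$(\ZZ_2^3,\mfsp(2))$\\
$E_7$&$D_4$&$3$&$C_3$&$(\ZZ_2^3,\mfsp(3))$\\
$E_7$&$D_4+A_1$&$2$&$B_2$&$(\ZZ_2^4,\mfsp(2))$\\
$E_8$&$D_4$&$4$&$F_4$&$(\ZZ_2^3,\mff_4)$\\
$E_8$&$D_6$&$2$&$B_2$&$(\ZZ_2^5,\mfsp(2))$\\
$E_8$&$E_6$&$2$&$G_2$&$(\ZZ_3^3,\mfsu(3))$\\ \hline
$F_4$&$B_2$&$2$&$B_2$&none\\
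$E_8$&$D_4+A_2$&$2$&$G_2$&none
\end{tabular}
\medskip
\caption{The exceptions.}\label{tab:exc}
\end{table}

Thus for abelian $\Gamma$ the action is equivariantly formal whenever $\mfg$ has no simple ideal of type $E$, whereas $E_8/F_4$ is a counterexample to the conjecture.

In Section \ref{sec:eqformal} we translate the problem into one about the restriction of invariant polynomials to $\mfs$, following Shiga \cite{Sh} and Carlson and Fok \cite{CF}. The starting point of Section \ref{sec:main} is that $\mfs$ is determined by a decorated Dynkin diagram, whatever the group $\Gamma$. For inner automorphisms $\mfs$ is an intersection of root hyperplanes, and the restriction problem for such subspaces was solved by Richardson \cite{Ri}, Broer \cite{Br}, and Douglass and R\"ohrle \cite{DR}, in connection with normality of decomposition classes. We give a direct argument that includes outer automorphisms and needs no machine computation. In Section \ref{sec:abelian} we find out which diagrams come from which abelian groups.

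\section{Fixed point pairs}\label{sec:pairs}

Let $(G,K)$ be a $\Gamma$-pair, so that $\mfk=\mfg^\Gamma$. We fix maximal abelian subalgebras $\mfs\subset\mfk$ and $\mft\subset\mfg$ with $\mfs\subset\mft$, and write $r=\dim\mft$ and $l=\dim\mfs$. Roots are regarded as real linear forms on $\mft$, and $W$ is the Weyl group of $G$. We will often use that the centralizer in $G$ of a subset of $\mft$ is connected.

The centralizer $\mfl$ of $\mfs$ in $\mfg$ is the sum of its center $\mfz$ and of $\mfm=[\mfl,\mfl]$. Both summands are $\Gamma$-invariant. Since $\mfl^\Gamma=\mfs\subset\mfz$, we have
\begin{equation}\label{eq:levi}
\mfz^\Gamma=\mfs,\qquad \mfm^\Gamma=0.
\end{equation}

The nonzero restrictions of roots to $\mfs$ are the \emph{restricted roots}, and their kernels are the \emph{walls}. As in \cite{Go}, the components of the complement of the walls are called \emph{compartments}. The finite group $N=N_G(\mfs)/Z_G(\mfs)$ acts faithfully on $\mfs$, and the pair is reflective if every wall is the mirror of a reflection in $N$.

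\begin{lem}\label{lem:N}
For a reflective pair, $N$ is a reflection group whose mirrors are exactly the walls.
\end{lem}
\begin{proof}
A point $x$ of a compartment satisfies $Z_G(x)=Z_G(\mfs)$, so its stabilizer in $N$ is trivial. Hence every mirror is a wall. An element preserving a compartment fixes a point in it, by averaging, so $N$ acts freely on the compartments. The subgroup generated by the reflections in the walls acts transitively on them, and therefore equals $N$.
\end{proof}

Choose one ideal $\mfh_j$ from each $\Gamma$-orbit of simple ideals of $\mfg$, and let $\Gamma_j\subset\Gamma$ be its stabilizer, a subgroup of finite index. The pairs $(\mfh_j,\mfh_j^{\Gamma_j})$ are the \emph{factors} of $(G,K)$. The notions above depend only on Lie algebras, so they apply to the factors as well.

\section{Equivariant formality}\label{sec:eqformal}

Cohomology has real coefficients. An action of a compact Lie group $K$ on a compact manifold $M$ is \emph{equivariantly formal} if $H_K^*(M)$ is free over $R_K=H^*(BK)=\RR[\mfk]^K$. A manifold is \emph{formal} if its de Rham algebra is connected to its cohomology algebra by quasi-isomorphisms.

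Restriction identifies $R_K$ with $\RR[\mfs]^{W_K}$, where $W_K\subset N$ is the image of $N_K(\mfs)$. In particular $R_K$ is Cohen--Macaulay. Let $A\subset\RR[\mfs]$ be the image of $R_G=\RR[\mft]^W$, and put $P=\RR[\mfs]^N$. Then
\[
A\subset P\subset R_K\subset\RR[\mfs]
\]
are finite extensions. We write $A_+$ for the ideal of elements of positive degree in $A$.

Let $f_1,\dots,f_r$ be homogeneous generators of $R_G$. The standard models for $G/K$ and for $H_K^*(G/K)=H^*_{K\times K}(G)$ are
\begin{align}
&R_K\otimes\Lambda(z_1,\dots,z_r), && dz_i=f_i|_\mfs,\label{eq:model1}\\
&R_K\otimes R_K\otimes\Lambda(z_1,\dots,z_r), && dz_i=f_i|_\mfs\otimes1-1\otimes f_i|_\mfs.\label{eq:model2}
\end{align}
For connected $K$ see \cite[Section 3.1]{CF}. The quasi-isomorphisms to the Cartan complexes are obtained by sending $z_i$ to the restriction of a $G\times G$-invariant Cartan cochain on $G$ with differential $f_i\otimes1-1\otimes f_i$. They are therefore equivariant under the component groups, and the models for general $K$ follow by taking invariants.

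For connected $K$ the following proposition is essentially contained in \cite{CF}. We include a proof that covers all $K$.

\begin{prop}\label{prop:crit}\hfill
\begin{enumerate}
\item If $A$ is a polynomial algebra, the $K$-action on $G/K$ is equivariantly formal.
\item If the $K$-action on $G/K$ is equivariantly formal, then $A=P$.
\item If the ideal $A_+P\subset P$ is generated by $l$ elements, then $G/K$ is formal.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may choose the $f_i$ so that $f_1,\dots,f_l$ restrict to generators of $A$ and the others restrict to zero. The Cohen--Macaulay ring $R_K$ is free over $A$. Hence the cohomology of \eqref{eq:model2} is $(R_K\otimes_AR_K)\otimes\Lambda(z_{l+1},\dots,z_r)$, which is free over $R_K$.

(2) The part of exterior degree zero in the cohomology of \eqref{eq:model2} is $R_K\otimes_AR_K$. It is a graded direct summand of a free $R_K$-module, hence free. Its minimal number of generators and its rank over $R_K$ are those of $R_K$ over $A$. These two numbers thus agree, and so $R_K$ is free over $A$. Taking a basis that contains $1$, we see that an element of $R_K$ which lies in the fraction field of $A$ belongs to $A$.

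It remains to show that $A$ and $P$ have the same fraction field. For generic $x\in\mfs^\CC$, every $w\in W$ with $wx\in\mfs^\CC$ preserves $\mfs$. So the points of $\mfs^\CC$ that $A$ does not separate from $x$ form the orbit $Nx$. Therefore $\RR(\mfs)$ has degree $|N|$ over the fraction field of $A$, as it has over that of $P$.

(3) By the graded Nakayama lemma we may assume that $f_1,\dots,f_l$ generate $A_+P$. They form a system of parameters of $R_K$, hence a regular sequence. After subtracting suitable $P$-linear combinations of $z_1,\dots,z_l$ from $z_{l+1},\dots,z_r$, the latter are closed in \eqref{eq:model1}. The model then maps quasi-isomorphically onto $R_K/(f_1,\dots,f_l)\otimes\Lambda(z_{l+1},\dots,z_r)$ with zero differential.
\end{proof}

\section{Isotropy actions of fixed point groups}\label{sec:main}

In this section $\Gamma$ is arbitrary. We prove the first half of Theorem B in the following more precise form.

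\begin{thm}\label{thm:main}
For a $\Gamma$-pair $(G,K)$ the following conditions are equivalent:
\begin{enumerate}
\item The $K$-action on $G/K$ is equivariantly formal.
\item $A=P$.
\item The pair is reflective, and none of its factors appears in Table \ref{tab:exc}.
\item $A$ is a polynomial algebra.
\end{enumerate}
Moreover, $G/K$ is formal for every reflective pair.
\end{thm}

The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are part of Proposition \ref{prop:crit}.

\subsection{The diagram of a pair}

Assume that $\mfg$ is semisimple. Fix a point $x$ in a compartment $C$, and a set $B$ of simple roots for which $x$ is dominant. Then $J=\{\alpha\in B\mid\alpha(x)=0\}$ is a set of simple roots of $\mfm$. Let $D$ be the image of $\Gamma$ in the outer automorphism group of $\mfg$. We let it act on $B$ and on $\mft$ by diagram automorphisms.

\begin{lem}\label{lem:diagram}
The set $J$ is $D$-invariant, and $\mfs=\{y\in\mft^D\mid\alpha(y)=0\text{ for all }\alpha\in J\}$.
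\end{lem}
\begin{proof}
Given $\gamma\in\Gamma$, there is $g\in Z_G(\mfs)$ such that $\gamma'=\Ad_g\circ\gamma$ preserves $\mft$ and $J$. As $\gamma'$ also fixes $x$, it preserves the set of positive roots. So on $\mft$ it is the diagram automorphism defined by $\gamma$. On $\mfz=\bigcap_{\alpha\in J}\ker\alpha$ it agrees with $\gamma$, and the claim follows from \eqref{eq:levi}.
\end{proof}

We colour the nodes in $J$ black and the others white. The roots in a $D$-orbit of white nodes have a common restriction to $\mfs$. These restrictions form a basis of $\mfs^*$, and $C$ is the set where all of them are positive.

The \emph{opposition involution} of a Dynkin diagram is $-w_0$, where $w_0$ is the longest element of its Weyl group. It preserves each component. On a component of type $A_k$ ($k\ge2$), $D_{2k+1}$ or $E_6$ it is the nontrivial symmetry, and on all others it is the identity. The next condition is familiar from the work of Tits \cite{Ti} on indices of algebraic groups.

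\begin{lem}\label{lem:opposition}
The pair is reflective if and only if, for each $D$-orbit $O$ of white nodes, the opposition involution of the subdiagram $J\cup O$ preserves $O$.
\end{lem}
\begin{proof}
Let $H\subset\mfs$ be the wall of $C$ on which $O$ vanishes. The group $Z_G(H)$ is connected and has $J\cup O$ as simple roots; let $w_0$ be the longest element of its Weyl group. Let $v$ be the vector in the span of the coroots of $J\cup O$ on which the roots in $J$ vanish and those in $O$ take the value $1$. It is $D$-invariant, so it lies in $\mfs$, and it is normal to $H$.

The reflection in $H$ belongs to $N$ if and only if $v$ and $-v$ are conjugate under $Z_G(H)$. Since $v$ and $-w_0v$ are both dominant for $J\cup O$, this means $-w_0v=v$, which says that $-w_0$ preserves $O$.

Finally, suppose that $N$ contains the reflections in all walls of $C$. Then a compartment adjacent to an $N$-translate of $C$ is again such a translate. So every wall is a translate of a wall of $C$, and the pair is reflective.
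\end{proof}

The idea of the following proof is taken from \cite[Proposition 3.1]{DR}, where it is attributed to Denef and Loeser.

\begin{lem}\label{lem:necessary}
If $A=P$, then the pair is reflective.
\end{lem}
\begin{proof}
Suppose that the wall $H=\mfs\cap\ker\alpha$ is not a mirror, and choose $y\in H$ on no other wall. Since $Z_G(y)=Z_G(H)$, the stabilizer of $y$ in $N$ fixes $H$ pointwise, and is therefore trivial. Hence the gradients at $y$ of the elements of $P$ span $\mfs$.

By averaging, every element of $A$ is the restriction of a $D$-invariant $f\in\RR[\mft]^W$. The gradient of $f$ at $y$ is fixed by $D$, by the reflections in the roots of $J$, and by the reflection in $\alpha$. By Lemma \ref{lem:diagram} it lies in $H$, and it is then also the gradient of $f|_\mfs$. Thus $A\ne P$.
\end{proof}

\begin{lem}\label{lem:irred}
If $\mfg$ is simple and the pair is reflective, then $\mfs$ is not the sum of two nonzero $N$-invariant subspaces.
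\end{lem}
\begin{proof}
Given an invariant decomposition of $\mfs^*$, each restricted root lies in one of the summands, since it spans the $(-1)$-eigenspace of a reflection in $N$. But the restriction of the highest root has only nonzero coefficients with respect to the basis of restricted simple roots.
\end{proof}

\subsection{Reduction to the simple case}

A similar reduction is carried out in \cite[Section 3]{No}. Let $\mfc$ be the center of $\mfg$. Using coset representatives for $\Gamma/\Gamma_j$, we identify the sum of the ideals in the orbit of $\mfh_j$ with $\mfh_j\oplus\dots\oplus\mfh_j$. Its fixed point algebra is then the diagonal copy of $\mfh_j^{\Gamma_j}$. If $\mfs_j$, $N_j$, $A_j$ and $P_j$ denote the data of the factors, it follows that $\mfs=\mfc^\Gamma\oplus\bigoplus_j\mfs_j$ and $N=\prod_jN_j$, and that
\[
A=\RR[\mfc^\Gamma]\otimes\bigotimes_jA_j,\qquad P=\RR[\mfc^\Gamma]\otimes\bigotimes_jP_j.
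\]
The restricted roots of the pair are those of its factors. So reflectivity and the condition $A=P$ hold for the pair if and only if they hold for all factors. Condition (4) and the hypothesis of Proposition \ref{prop:crit}(3) pass from the factors to the pair.

In view of Lemma \ref{lem:necessary}, Theorem \ref{thm:main} is therefore a consequence of the next statement.

\begin{prop}\label{prop:simple}
Consider a reflective pair with $\mfg$ simple. If it does not appear in Table \ref{tab:exc}, then $A$ is a polynomial algebra. If it does, then $A\neq P$, but $A_+P$ is generated by $l$ elements.
\end{prop}

This is clear if $l=0$ or $\mfs=\mft$. If $l=1$, then $N=\{\pm1\}$ and $A$ is generated by the Killing form. For the rest of this section we assume that $\mfg$ is simple, that the pair is reflective, and that $2\le l<r$. Simple roots are numbered as in \cite{Bou}.

\subsection{Classical Lie algebras}

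The case of $D_4$ with $|D|$ divisible by $3$ is postponed to Subsection \ref{ssec:inv}. In the remaining cases of type $D_n$ we may assume that $D$ moves at most the last two nodes. The algebra $R_G$ is generated by the traces of powers in the standard representation, together with the Pfaffian for $\mfso(2n)$. Let $y_1,\dots,y_n$ be the usual coordinates on $\mft$.

Suppose that $\mfg=\mfsu(n)$ and $D=1$. Then $\mfs$ consists of the traceless block scalar matrices for some partition of $n$. By Lemma \ref{lem:opposition} adjacent blocks have the same size. Hence $A$ is the algebra of symmetric polynomials in $l+1$ variables with sum zero, which is a polynomial algebra.

In all other cases $\mfs$ is defined by equations of the form $y_i=\pm y_j$ and $y_i=0$. Indeed, a nontrivial $D$ imposes $y_i=-y_{n+1-i}$ for $\mfsu(n)$, and $y_n=0$ for $\mfso(2n)$. So there is an orthogonal basis $x_1,\dots,x_l$ of $\mfs^*$ such that the nonzero weights of the standard representation are the $\pm x_j$, with a multiplicity $d_j$ that does not depend on the sign. The group $N$ permutes these weights and preserves multiplicities. By Lemma \ref{lem:irred} all $d_j$ have the same value $d$. The traces of powers therefore generate the polynomial algebra $A'$ of symmetric polynomials in $x_1^2,\dots,x_l^2$.

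The Pfaffian restricts to zero or to a nonzero multiple of $(x_1\cdots x_l)^d$. In the second case $d>1$, because $\mfs\ne\mft$. Then $2x_1$ is a weight of $\mfg^\CC=\Lambda^2\CC^{2n}$, so $x_1\mapsto-x_1$ belongs to $N$, and invariance of the Pfaffian forces $d$ to be even. In both cases $A=A'$.

\subsection{The diagrams of exceptional type}

We write $E_n(i,j,\dots)$ for the diagram of type $E_n$ with $D=1$ and white nodes $i,j,\dots$. Four further diagrams are specified by the following white orbits, with $D\neq1$ only for $E_6$:
\[
\begin{array}{c|cccc|c}
\mfg&\beta_1&\beta_2&\beta_3&\beta_4&m\\ \hline
F_4&1&2&3&4&1\\
E_6&2&4&\{3,5\}&\{1,6\}&2\\
E_7&1&3&4&6&4\\
E_8&8&7&6&1&8
\end{array}
\]
They are the Satake diagrams of types FI, EII, EVI and EIX. Let $\mff\subset\mft$ be the corresponding four-dimensional subspace. By \cite[Chapter X, Table VI]{He} the restricted roots on $\mff$ form a root system of type $F_4$ with simple roots $\beta_1,\dots,\beta_4$, in which long roots have multiplicity $1$ and short roots multiplicity $m$. By the same table, the restricted root system of $E_6(1,6)$ (type EIV) is $A_2$. That of $E_7(1,6,7)$ (type EVII) is $C_3$, with multiplicity $1$ for long and $8$ for short roots.

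Let $\mff_{ij}\subset\mff$ be the plane obtained by keeping only $\beta_i$ and $\beta_j$ white.

\begin{lem}\label{lem:list}
If $\mfg$ is exceptional, then either $\mfs$ is one of $\mff$, $\mff_{12}$, $\mff_{34}$, $\mff_{14}$, or the diagram is $E_6(1,6)$ or $E_7(1,6,7)$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:opposition}. The condition $2\le l<r$ excludes $G_2$.

Consider $F_4$, or $E_6$ with $D\ne1$. If $\beta_3$ is white and exactly one of $\beta_1,\beta_2$ is black, then the other one violates the lemma in a component of type $A_2$. The same happens if $\beta_2$ is white and exactly one of $\beta_3,\beta_4$ is black. As at most two orbits are black, this leaves $\mff$, $\mff_{12}$, $\mff_{34}$ and $\mff_{14}$.

Now consider $E_n$ with $D=1$. The diagram is the chain $1,3,4,\dots,n$ with node $2$ attached to node $4$. For a white node $i$ let $X_i$ be its component in $J\cup\{i\}$. The node $i$ must be the midpoint of $X_i$ in type $A$, must not be a spin node in type $D_{2k+1}$, and must be node $2$ or $4$ in type $E_6$. In particular, if $X_i$ has type $A$, the possibly empty black strings on the two sides of $i$ have the same length.

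\emph{Node $4$ is white.} On each of the three arms, which have $1$, $2$ and $n-4$ nodes, the black strings have a constant length. Call these lengths $a_1,a_2,a_3$. Then $a_1+1$ divides $2$, $a_2+1$ divides $3$, and $a_3+1$ divides $n-3$. If one $a_i$ vanishes, the condition at node $4$ says that the other two are equal. With $2\le l<r$ this leaves $(0,2,2)$ for $n=6$, and $(1,0,1)$ and $(1,2,1)$ for $n=7$. These are $E_6(2,4)$, for which $\mfs=\mff_{12}$, and $E_7(1,3,4,6)$ and $E_7(4,6)$.

\emph{Node $4$ is black and node $2$ is white.} The black strings on the chain have a constant length $a$. Here $a+1$ is a proper divisor of $n$, and does not divide $3$ because node $4$ is black. So $a=1$ or $a=3$, and $X_2$ has type $A_2$ or $A_4$. This is impossible.

\emph{Nodes $2$ and $4$ are black, and node $3$ is white.} Node $5$ is black, since otherwise $X_3$ has type $A_4$, or type $A_3$ with $3$ at an end. A first white node $j\ge6$ would have at least three black nodes on one side and at most two on the other. So the white nodes are $1$ and $3$. Then $3$ is a spin node of $X_3=D_{n-1}$, and we obtain $E_7(1,3)$.

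\emph{Nodes $2,3,4$ are black, and node $5$ is white.} Node $1$ is black, since otherwise $X_1=A_4$. So there is a white node beyond $5$, and the black strings beyond $5$ have length $0$ or $1$. Accordingly $5$ is a spin node of $X_5=D_5$, or $X_5=E_6$. Both are impossible.

\emph{Nodes $2,3,4,5$ are black.} Let $j\ge6$ be the first white node after $5$. There are at most two nodes beyond $j$, and they have the same colour, since otherwise a component $A_2$ appears. If node $1$ is black, these nodes exist and are white, so $X_j=E_j$ and $j\ne6$. This gives $E_8(7,8)$. If node $1$ is white, then $j\ne7$, since otherwise $X_1=E_6$. This leaves $E_6(1,6)$, $E_7(1,6)$, $E_7(1,6,7)$, $E_8(1,6)$, $E_8(1,6,7,8)$ and $E_8(1,8)$.

All the diagrams found are among those in the statement.
\end{proof}

Reading off $J$, we see that the pairs in Table \ref{tab:exc} are exactly the following nine: $E_6(1,6)$, $E_7(1,6,7)$, the four planes $\mff_{14}$, and the subspaces $\mff$, $\mff_{12}$, $\mff_{34}$ for $E_8$. For $E_8$ the planes $\mff_{12}$ and $\mff_{34}$ have $\mfm=E_6$ and $\mfm=D_4+A_2$, respectively.

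\subsection{The invariants of exceptional type}\label{ssec:inv}

Choose coordinates on $\mff$ in which the long roots are $\pm x_i\pm x_j$ and the short roots are $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. Then
\[
\mff_{12}=\{(a+b,a,b,0)\},\qquad\mff_{34}=\{(a,b,b,b)\},\qquad\mff_{14}=\{(a,b,0,0)\}.
\]
Restricting the roots, we find six walls in each of the first two planes and four in the last. By Lemma \ref{lem:N} the group $N$ is the Weyl group of type $F_4$, $G_2$, $G_2$, $B_2$ for $\mff$, $\mff_{12}$, $\mff_{34}$, $\mff_{14}$, respectively.

Put $\pi_k=\sum_ix_i^k$. Let $\lambda_k$ and $\mu_k$ be the sums of the $k$-th powers of all long and of all short roots. The sum of the $k$-th powers of the roots of $\mfg$ is $W$-invariant, and restricts on $\mff$ to $p_k=\lambda_k+m\mu_k$. So $A$ contains the restrictions of $\pi_2$ and of all $p_k$. Expanding gives
\[
\lambda_6=60\pi_2\pi_4-48\pi_6,\qquad \lambda_6+8\mu_6=30\pi_2^3,
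\]
and hence
\begin{equation}\label{eq:p6}
p_6=\Bigl(1-\frac m8\Bigr)\lambda_6+\frac{15m}{4}\pi_2^3.
\end{equation}
The quotient $\lambda_6/\pi_2^3$ takes the values $18$ and $46/3$ at the points $(1,1,0,0)$ and $(2,1,1,0)$ of $\mff_{12}$. It takes the values $12$ and $44/3$ at the points $(1,0,0,0)$ and $(0,1,1,1)$ of $\mff_{34}$. So for $m\ne8$, the polynomial $p_6$ is not a multiple of $\pi_2^3$ on either plane.

Next let $v=(1,i,0,0)\in\mff^\CC$. Since $iv$ lies in the $W(F_4)$-orbit of $v$, all $W(F_4)$-invariants of degree $2$ or $6$ vanish at $v$. The degrees of $W(F_4)$ are $2,6,8,12$, so the decomposable invariants of degree $8$ or $12$ vanish at $v$ as well. But
\begin{equation}\label{eq:p8}
p_8(v)=80+5m\neq0,\qquad p_{12}(v)=-240+\frac{15m}4\neq0.
\end{equation}
Hence $p_8$ and $p_{12}$ are indecomposable for all four values of $m$.

\subsubsection{Pairs not in the table}
Here $m\le4$. If $\mfs=\mff$, then $\pi_2,p_6,p_8,p_{12}$ generate $P$. If $\mfs=\mff_{12}$ or $\mff_{34}$, then $N$ has degrees $2,6$, and $\pi_2,p_6$ generate $P$. In each case $A=P$ is a polynomial algebra.

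The postponed case of $D_4$ fits in here. Its roots are the $\pm x_i\pm x_j$, and $\mfs=\mft^D$ is the plane $\mff_{12}$, again with six walls. The same argument applies with $m=0$.

\subsubsection{Pairs in the table}
If $A=P$, then $R_G\to P$ is surjective on indecomposable elements, so every degree of $N$ is a degree of $W$. The degrees of $W$ are
\begin{gather*}
F_4:\ 2,6,8,12,\qquad E_6:\ 2,5,6,8,9,12,\\
E_7:\ 2,6,8,10,12,14,18,\qquad E_8:\ 2,8,12,14,18,20,24,30.
\end{gather*}
The group $N$ has the degree $3$ in type $A_2$, the degree $4$ in types $B_2$ and $C_3$, and the degree $6$ in types $G_2$ and $F_4$. The last two types occur in the table only for $E_8$. Thus $A\ne P$ in all nine cases.

We claim that $P$ has homogeneous generators $u_1,\dots,u_l$ with $u_1,\dots,u_{l-1}\in A$. For $l=2$ we take the Killing form as $u_1$. For $\mff$ in $E_8$ we take $\pi_2,p_8,p_{12}$, using \eqref{eq:p8}. For $E_7(1,6,7)$ the restricted roots are $\pm2x_i$ and $\pm x_i\pm x_j$ with $1\le i,j\le3$, and $P=\RR[\pi_2,\pi_4,\pi_6]$. The sum of the sixth powers of the roots of $\mfg$ restricts to
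\[
128\pi_6+8(60\pi_2\pi_4-52\pi_6)=480\pi_2\pi_4-288\pi_6,
\]
and we take this polynomial together with $\pi_2$.

It follows that $A_+P=(u_1,\dots,u_{l-1},u_l^k)$ for some $k$. This completes the proofs of Proposition \ref{prop:simple} and of Theorem \ref{thm:main}.

\begin{rem}
In the equivariantly formal case the proof of Proposition \ref{prop:crit} gives
\[
\dim H^*(G/K)=2^{\rk G-\rk K}\cdot\frac{|N|}{|W_K|},
\]
and $|N|$ is the number of compartments. For symmetric spaces this is the formula of \cite{Go}.
\end{rem}

\begin{ex}\label{ex:nonab}
Suppose that $\Gamma$ has an irreducible unitary representation $V$ of finite dimension $d\ge2$, as every nonabelian finite group does. Let $\Gamma$ act on $\SU(V\oplus\CC)$ by conjugation. Then $\mfk$ is spanned by $i\diag(1,\dots,1,-d)$, which is not conjugate to its negative. The pair is not reflective, so its isotropy action is not equivariantly formal.
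\end{ex}

\begin{ex}
Formality can fail for nonabelian $\Gamma$ as well. Let $\Gamma=\SU(3)$ act on $\SO(8)$ by conjugation, via $\RR^8=\CC^3\oplus\RR^2$. Then $K$ is a torus with $\mfs=\{(a,a,a,b)\}$. The ideal $A_+\RR[a,b]$ needs the three generators $3a^2+b^2$, $3a^4+b^4$ and $a^3b$. A model \eqref{eq:model1} with $K$ connected is formal only if this ideal is generated by a regular sequence \cite[Section 2.2]{CF}. So $G/K$ is not formal.
\end{ex}

\section{Abelian groups of automorphisms}\label{sec:abelian}

\subsection{Reflectivity}

The following lemma is known in the theory of gradings, where the restricted roots are even shown to form a root system; see \cite[Theorem 4.4]{El} and \cite{EK}.

\begin{lem}\label{lem:abelian}
If $\Gamma$ is abelian, every $\Gamma$-pair is reflective.
\end{lem}
\begin{proof}
We may assume that $\mfg$ is simple, so that $\Gamma$ acts unitarily on $\mfg^\CC$. Let $\beta$ be a restricted root. Its weight space is $\Gamma$-invariant, and hence contains a common eigenvector $e$ of $\Gamma$. The element $h=i[e,\bar e]$ is real, is fixed by $\Gamma$, and commutes with $\mfs$. So $h\in\mfs$. For $y\in\mfs$ the Killing form satisfies
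\[
\langle y,h\rangle=i\langle[y,e],\bar e\rangle=-\beta(y)\langle e,\bar e\rangle,
\]
so $h$ is a nonzero normal vector of $\ker\beta$. Thus $h$ and the real and imaginary parts of $e$ span a copy of $\mfsu(2)$ that commutes with $\ker\beta$. Its Weyl group induces the reflection in $\ker\beta$.
\end{proof}

Together with Theorem \ref{thm:main}, this proves part (2) of Theorem A.

\begin{lem}\label{lem:two}
The last two rows of Table \ref{tab:exc} do not occur for abelian $\Gamma$.
\end{lem}
\begin{proof}
In types $F_4$ and $E_8$ the group $G=\Aut(\mfg)$ is connected and simply connected. The image of $\Gamma$ lies in $Z_G(\mfs)$. This group is the product of its center and of its commutator subgroup, which is simply connected and has a direct factor $M_1=\Sp(2)$ or $\SU(3)$. Write each element of the image accordingly. The resulting components in $M_1$ commute with each other. Commuting elements of $\Sp(2)$ or $\SU(3)$ can be diagonalized simultaneously, so they lie in a maximal torus. Hence $\mfm^\Gamma\ne0$, contradicting \eqref{eq:levi}.
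\end{proof}

\subsection{The seven exceptions}

The abelian groups used below are familiar from the theory of fine gradings \cite{EKbook}. A subgroup of $\Aut(\mfe_n)$ acts on the simply connected and on the adjoint group of type $E_n$.

\begin{ex}\label{ex:oct}
The automorphisms of the octonions which are diagonal in the standard basis form a subgroup $\Gamma=\ZZ_2^3\subset G_2$. It acts on $\RR^8$ with eight distinct characters, so it fixes no nonzero element of $\mfso(8)=\Lambda^2\RR^8$. Lift $G_2\subset\SO(8)$ to $\Spin(8)$, and map this group to $E_n$, for $n=6,7,8$, using the nodes $J=\{2,3,4,5\}$.

The fixed points of $\Gamma$ in the Levi subalgebra defined by $J$ form exactly its center. This center is therefore maximal abelian in $\mfk$. So $\mfm=D_4$ and $\rk\mfk=n-4$, which gives rows one, three and five of Table \ref{tab:exc}. The nontrivial $G_2$-summands of $\mfe_n$ have dimension $7$ or $14$ and occur in $\mfso(8)$. Hence $\mfk$ is the centralizer of $G_2$, namely $\mfsu(3)$, $\mfsp(3)$ or $\mff_4$.
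\end{ex}

\begin{ex}\label{ex:sp}
Let $\theta$ be an involution of $\mfe_n$ equal to $-1$ on $\mft$. For $7\le i\le n$ let $\tau_i$ be the identity on $\mft$ and multiply the root space of $\sum c_j\alpha_j$ by $(-1)^{c_i}$. These involutions commute. A root whose coefficients $c_i$, $i\geq 7$, are all even belongs to $E_6$: in $E_7$ we have $|c_7|\le1$, and in $E_8$ the only roots with $|c_8|=2$ have $|c_7|=3$. So the $\tau_i$ have the common fixed point algebra $\mfe_6+\mft$, in which $\theta$ fixes $\mfsp(4)\subset\mfe_6$.

The element $-1\in\Sp(4)$ acts trivially on $\mfe_6$. It thus maps to the center $\ZZ_3$ of the simply connected group $E_6$, hence to the identity. Consequently the anticommuting involutions
\[
\begin{pmatrix}1_2&0\\0&-1_2\end{pmatrix},\quad\begin{pmatrix}0&1_2\\1_2&0\end{pmatrix}\in\Sp(4)
\]
define commuting automorphisms of $\mfe_n$. With $\theta$ and the $\tau_i$ they give an action of $\ZZ_2^{n-3}$ with $\mfk=\mfsp(2)$. Here $l=2$, and $|N|$ is divisible by $8$. By Lemmas \ref{lem:abelian} and \ref{lem:list} we have $\mfs=\mff_{14}$. This gives rows two, four and six.
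\end{ex}

\begin{ex}\label{ex:three}
The group $\SU(9)/\ZZ_3\subset E_8$ acts on $\mfe_8^\CC=\mathfrak{sl}(9,\CC)\oplus\Lambda^3\CC^9\oplus\Lambda^6\CC^9$. Write $\CC^9=\CC^3\otimes\CC^3$. Consider the scalar $e^{2\pi i/9}$, together with $\diag(1,e^{2\pi i/3},e^{4\pi i/3})$ and the cyclic permutation matrix acting on the first factor. They generate a subgroup $\ZZ_3^3\subset E_8$ with $\mfk=1\otimes\mfsu(3)$. Here $l=2$, and $|N|$ is divisible by $3$. By Lemmas \ref{lem:abelian}, \ref{lem:list} and \ref{lem:two} we have $\mfs=\mff_{12}$. This gives row seven.
\end{ex}

The proof of Theorem B is now complete. Examples \ref{ex:oct} and \ref{ex:three} also show that the condition on $\Gamma$ in Theorem A(1) is necessary.

\subsection{Abelian groups without large elementary quotients}

To see that the condition is sufficient, we examine the action of $\Gamma$ on $\mfm$. The alcove argument at the end of the next proof is standard for almost commuting pairs, compare \cite{BFM}.

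\begin{lem}\label{lem:rank3}
Let $\mfh$ be a compact Lie algebra of type $A_3$, $D_4$, $D_6$ or $E_6$, and let $F\subset\Aut(\mfh)$ be abelian with $\mfh^F=0$. In type $A_3$ assume that $F$ contains an outer automorphism. Then $F$ has a quotient isomorphic to $\ZZ_2^3$ or $\ZZ_3^3$.
\end{lem}
\begin{proof}
The Lie algebra of the closure of $F$ is contained in $\mfh^F$, so $F$ is finite. Let $F'\subset F$ be the subgroup of inner automorphisms. Then $F/F'$ is an abelian subgroup of $S_3$, hence cyclic of order $k\le3$.

We first show that $F$ has no element $\gamma$ of prime order $p\ge5$. Such an element is inner. The center of the simply connected group $H$ with Lie algebra $\mfh$ has order $3$ or $4$. So $\gamma$ has a unique lift $g\in H$ of order $p$, and this lift is fixed by $F$.

The centralizer of $g$ in $H$ is connected, and its simple roots can be taken to be a proper subset $I$ of the extended Dynkin diagram. Its center $Z$ has character group $X/\ZZ I$, where $X$ is the weight lattice. Choose a node outside $I$, and let $Q$ be the lattice spanned by all the other nodes of the extended diagram. Then $\ZZ I$ is a direct summand of $Q$, so the torsion subgroup of $X/\ZZ I$ embeds in $X/Q$. The order of $X/Q$ is the order of the center of $H$ times the mark of the chosen node, and the marks are at most $3$. So $\pi_0(Z)$ has order prime to $p$, and $g$ lies in the identity component $Z_0$.

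The elements of $F'$ are induced by elements that centralize $g$, so they act trivially on $Z$. The image of the norm map $Z_0\to Z_0$, $z\mapsto\prod_{f\in F/F'}f(z)$, is connected and fixed by $F$, and therefore trivial. Thus $g^k=1$, a contradiction.

Suppose now that $F$ has neither of the two quotients. By what we have shown, it is generated by two elements $\sigma$ and $\tau$. Since $F/F'$ is cyclic, a change of generators makes $\tau$ inner. Every automorphism of a nonzero compact semisimple Lie algebra has a nonzero fixed vector, while $\sigma$ has none in $\mfh^\tau$. So $\mfh^\tau$ is abelian, and is a $\sigma$-invariant Cartan subalgebra. We can thus write $\tau=\exp\ad x$ with $x$ in the interior of an alcove of $\mfh^\tau$.

Because $\sigma$ commutes with $\tau$, all roots take values in $2\pi\ZZ$ on $\sigma x-x$. The affine map $y\mapsto\sigma(y-x)+x$ of $\mfh^\tau$ therefore permutes the alcoves. It preserves the alcove containing $x$, and $x$ is its only fixed point. The barycenter of each orbit of vertices is fixed, so the vertices are permuted transitively. Hence $\sigma$ induces a transitive automorphism of the extended Dynkin diagram.

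No such automorphism exists in types $D_4$, $D_6$ and $E_6$. In type $A_3$ it is a rotation of the square, and is induced by an element of the Weyl group. Then $\sigma$ is inner, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Only sufficiency remains. Suppose that $\Gamma$ is abelian and that the isotropy action of some $\Gamma$-pair is not equivariantly formal. By Theorem B some factor, with group $\Gamma_j$, appears in the first seven rows of Table \ref{tab:exc}. Its algebra $\mfm$ has a unique ideal $\mfh$ of type $A_3$, $D_4$, $D_6$ or $E_6$, and $\mfh^{\Gamma_j}=0$ by \eqref{eq:levi}. In type $A_3$ the group $D$ acts nontrivially on $J=\{3,4,5\}$. The proof of Lemma \ref{lem:diagram} then shows that some element of $\Gamma_j$ is an outer automorphism of $\mfh$. So Lemma \ref{lem:rank3} applies, and $|\Gamma_j/p\Gamma_j|\ge p^3$ for $p=2$ or $p=3$.

The group $E=\Gamma/\Gamma_j$ is finite, so its $p$-torsion subgroup $E[p]$ has the same order as $E/pE$. The exact sequence
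\[
E[p]\longrightarrow\Gamma_j/p\Gamma_j\longrightarrow\Gamma/p\Gamma\longrightarrow E/pE\longrightarrow0
\]
gives $|\Gamma/p\Gamma|\ge p^3$. Hence $\Gamma$ has a quotient isomorphic to $\ZZ_p^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M.~Amann and A.~Kollross, \emph{Equivariant formality of the isotropy action on $(\ZZ_2\oplus\ZZ_2)$-symmetric spaces}, J. Topol. Anal. \textbf{17} (2025), 607--633; arXiv:2002.07645.

\bibitem{BFM} A.~Borel, R.~Friedman and J.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{Br} A.~Broer, \emph{Decomposition varieties in semisimple Lie algebras}, Canad. J. Math. \textbf{50} (1998), 929--971.

\bibitem{Ca} J.~D.~Carlson, \emph{Equivariant formality of isotropic torus actions}, J. Homotopy Relat. Struct. \textbf{14} (2019), 199--234.

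\bibitem{CF} J.~D.~Carlson and C.-K.~Fok, \emph{Equivariant formality of isotropy actions}, J. London Math. Soc. \textbf{97} (2018), 470--494; arXiv:1511.06228.

\bibitem{CH} J.~D.~Carlson and C.~He, \emph{Equivariant formality of corank-one isotropy actions and products of rational spheres}, arXiv:2204.00135.

\bibitem{DR} J.~M.~Douglass and G.~R\"ohrle, \emph{Invariants of reflection groups, arrangements, and normality of decomposition classes in Lie algebras}, Compos. Math. \textbf{148} (2012), 921--930; arXiv:1007.1350.

\bibitem{El} A.~Elduque, \emph{Fine gradings and gradings by root systems on simple Lie algebras}, arXiv:1303.0651.

\bibitem{EKbook} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{EK} A.~Elduque and M.~Kochetov, \emph{Almost fine gradings on algebras and classification of gradings up to isomorphism}, arXiv:2308.07230.

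\bibitem{Fok} C.-K.~Fok, \emph{Equivariant formality and representation theory}, arXiv:2609.00448.

\bibitem{Go} O.~Goertsches, \emph{The equivariant cohomology of isotropy actions on symmetric spaces}, Doc. Math. \textbf{17} (2012), 79--94; arXiv:1009.4079.

\bibitem{GN} O.~Goertsches and S.~Hagh Shenas Noshari, \emph{Equivariant formality of isotropy actions on homogeneous spaces defined by Lie group automorphisms}, J. Pure Appl. Algebra \textbf{220} (2016), 2017--2028.

\bibitem{No} S.~Hagh Shenas Noshari, \emph{On the equivariant cohomology of $\ZZ_2\times\ZZ_k$-symmetric spaces}, arXiv:2302.12151.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KT} D.~Kotschick and S.~Terzi\'c, \emph{On formality of generalised symmetric spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003), 491--505.

\bibitem{Ri} R.~W.~Richardson, \emph{Normality of $G$-stable subvarieties of a semisimple Lie algebra}, in: Algebraic groups (Utrecht 1986), Lecture Notes in Math. 1271, Springer, 1987, 243--264.

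\bibitem{Sh} H.~Shiga, \emph{Equivariant de Rham cohomology of homogeneous spaces}, J. Pure Appl. Algebra \textbf{106} (1996), 173--183.

\bibitem{St} Z.~St\c{e}pie\'n, \emph{On formality of a class of compact homogeneous spaces}, Geom. Dedicata \textbf{93} (2002), 37--45.

\bibitem{Ti} J.~Tits, \emph{Classification of algebraic semisimple groups}, in: Algebraic groups and discontinuous subgroups, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.

\end{thebibliography}

\end{document}
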